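\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\LinkVol}{LinkVol}
\DeclareMathOperator{\KnotVol}{KnotVol}
\DeclareMathOperator{\depth}{depth}

\title[The link volume of Dehn fillings]{A Short Proof of the Dehn Filling Bound for the Link Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rieck and Yamashita proved that the link volume of a Dehn filling is at most linear in the lengths of the continued fractions of the filling slopes. The coefficient is universal, and the bound holds even if only simple 3-fold covers branched over knots are allowed. We give a short proof of this theorem. We record the filling in the gluing map of a Heegaard splitting, so that the branch set is a plat. One braid identity, combined with Montesinos moves, makes the plat alternating, and three extra rows of crossings make it a hyperbolic knot.
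\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

That every closed orientable 3-manifold is a branched cover of $S^3$ goes back to Alexander~\cite{alex}. Hilden~\cite{hilden74,hilden76} and Montesinos~\cite{montesinos} showed that three sheets suffice, that the branch set can be a knot, and that the cover can be \emph{simple}, meaning that meridians act on the sheets as transpositions.

Rieck and Yamashita~\cite{RY} proposed to measure the cost of such a description by hyperbolic volume. Write $M \stackrel{p}{\to} (S^3,L)$ for a $p$-fold cover branched over the link $L$. The \emph{link volume} of a closed, connected, orientable 3-manifold $M$ is
$$\LinkVol(M)=\inf\{\,p\Vol(S^3\setminus L) \mid M \stackrel{p}{\to} (S^3,L),\ L \text{ hyperbolic}\,\}.$$
Taking the infimum only over simple covers of degree at most $3$ branched over hyperbolic knots gives the invariant $\KnotVol_{s,3}(M)\geq \LinkVol(M)$. To state how these invariants behave under Dehn filling we need a notion of size for slopes.

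\begin{dfn}
\label{dfn:depth}
Given a basis $\mu,\lambda$ for the first homology of a torus, identify the slope $\pm(p\mu+q\lambda)$ with $p/q\in\mathbb{Q}\cup\{1/0\}$. The \emph{depth} of $p/q$ is the least $d$ for which
$$p/q=k_1+1/(k_2+1/(\cdots+1/k_d)), \qquad k_1,\dots,k_d\in\mathbb{Z}.$$
The depth of $1/0$ is $0$.
\end{dfn}

We allow entries of both signs. Restricting them can only increase the depth, and so would weaken the following theorem, which is Theorem~1.6 of~\cite{RY}.

\begin{thm}[Rieck--Yamashita]
\label{thm:dehn}
There is a universal constant $B$ with the following property. Let $X$ be a compact, connected, orientable 3-manifold whose boundary consists of tori $T_1,\dots,T_n$, and choose a basis $\mu_i,\lambda_i$ for each $H_1(T_i)$. Then there is a constant $A$, depending only on $X$ and the bases, such that for all slopes $\alpha_i$ on $T_i$ the filled manifold satisfies
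$$\KnotVol_{s,3}\bigl(X(\alpha_1,\dots,\alpha_n)\bigr)<A+B\sum_{i=1}^n\depth(\alpha_i).$$
\end{thm}

\begin{cor}
The same bound holds for $\LinkVol\bigl(X(\alpha_1,\dots,\alpha_n)\bigr)$.
\end{cor}

The proof in~\cite{RY} extends Hilden's construction to manifolds with boundary and realizes the fillings by rational tangles. Montesinos moves then turn the branch set into an alternating knot. This knot is hyperbolic by Menasco~\cite{menasco}, and its volume is bounded by Lackenby~\cite{lackenby}. Most of the labor goes into preparing the diagram. The moves are not available inside the rational tangles, so the slopes are sorted into $6^n$ classes and a signed graph is used to reconcile the tangles with one another. A series of isotopies then makes the diagram connected, prime, and 3-colored at every crossing outside the tangles.

We keep this overall plan, and we quote the same theorems of Hilden, Menasco and Lackenby. What changes is that the branch set is a plat from beginning to end. This removes the preparation of the diagram, for three reasons.
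\begin{enumerate}
\item A filling changes a Heegaard gluing map by a word in Dehn twists. So Hilden's theorem is needed only in its original form, and no rational tangles appear.
\item In a plat, the sign that makes a twist alternate depends only on the parity of its column. A one-colored twist of the wrong sign can be slid into the next column, where its sign is right.
\item A full row of twists at each end of the plat makes the diagram prime, and the parities in the top row can be chosen to make it a knot.
\end{enumerate}
Our proof gives $B=210v_3$, where $v_3$ is the volume of a regular ideal tetrahedron. This is seven times the value that the argument of~\cite{RY} yields; the theorem itself does not specify $B$.

Colored braids and plats are standard tools for 3-fold covers; see Birman and Wajnryb~\cite{BW} and Piergallini~\cite{piergallini}. Montesinos moves were used to prescribe the signs of the crossings of a closed braid in~\cite{BHL}, after an isotopy that makes every crossing 3-colored. Joining two components by three half twists is a device we take from~\cite{RY}.

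\bigskip

\noindent{\bf Organization.} Section~\ref{sec:background} fixes notation and states the results we quote. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:dehn}.

\section{Background}
\label{sec:background}

\subsection{Simple covers and the Montesinos move}
\label{subsec:monte}
We call the three transpositions $a,b,c\in S_3$ \emph{colors}. A connected simple 3-fold cover branched over a link or tangle is described by coloring the arcs of a diagram, so that the Wirtinger relations hold and at least two colors occur.

Consider such a coloring of a trivial tangle of $m$ arcs in a ball. Cut the ball along $m-1$ disks that separate the arcs. Each piece lifts to two balls and each disk to three disks. The cover is therefore a handlebody of genus $3(m-1)-2m+1=m-2$.

For $m=2$ the cover is a ball. Hence inserting three half twists, of either sign, between two strands of different colors does not change the covering manifold. It also leaves the colors outside the twists as they were. This is the \emph{Montesinos move}.

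\subsection{Plats and Hilden's theorem}
\label{subsec:plats}
Let $\sigma_1,\dots,\sigma_{2m-1}$ be the usual generators of the braid group on $2m$ strands. A \emph{syllable} is a power $\sigma_i^k$ with $k\neq0$, a \emph{word} is a finite sequence of syllables, and $|w|$ is the number of syllables in the word $w$. We draw words from top to bottom, and accordingly we compose maps from left to right. The \emph{plat} of $w$ is the link diagram obtained by joining positions $2j-1$ and $2j$ with a \emph{cap} at the top and at the bottom, for $j=1,\dots,m$.

Colors at the top propagate downward. In $\sigma_i$ the left strand passes over the right one, and their colors $(x,y)$ become $(xyx,x)$. Thus a crossing of two equal colors changes nothing, and two different colors remain different. We always start with the \emph{standard coloring}
$$(a,a,b,b,a,a,b,b,\dots),$$
so at least two colors occur at every level. We say that $w$ \emph{presents} $M$ if the coloring at the bottom is again standard, up to renaming the colors, and the resulting cover of $S^3$ branched over the plat is $M$. Braid relations and Montesinos moves preserve this property.

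Let $H$ be the cover of the ball that contains the top caps. It is a handlebody of genus $m-2$, and $\partial H\to S^2$ is branched over $2m$ points. A word $w$ determines a homeomorphism of $S^2$ permuting these points, and its plat is obtained by gluing two copies of the ball by this homeomorphism. If the homeomorphism lifts to $f:\partial H\to\partial H$, we say that $w$ \emph{lifts to} $f$. In that case the two copies of the cover can be glued by $f$, so $w$ presents $H\cup_f H$.

\begin{thm}[Hilden~\cite{hilden74,hilden76}]
\label{thm:hilden}
Every orientation preserving homeomorphism of $\partial H$ is isotopic to the lift of a braid.
\end{thm}

Hilden works with one particular cover in each genus. The choice is immaterial, since connected simple 3-fold covers of $S^2$ with the same number of branch points are equivalent, by the classical theorem of L\"uroth and Clebsch; see~\cite{BE}.

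\subsection{Alternating links and their volumes}
A diagram $D\subset S^2$ is \emph{prime} if every simple closed curve that meets it transversely in two points, away from the crossings, bounds a disk without crossings. A \emph{twist} of $D$ is a maximal row of bigon regions, or a crossing that meets no bigon. The number of twists is denoted $t(D)$.

\begin{thm}
\label{thm:alternating}
Let $D$ be a connected, prime, alternating diagram of a link $L$, other than the standard diagram of a $(2,q)$-torus link.
\begin{enumerate}
\item {\rm (Menasco~\cite{menasco})} $L$ is hyperbolic.
\item {\rm (Lackenby, Agol and D.~Thurston~\cite{lackenby})} $\Vol(S^3\setminus L)\leq 10v_3\,(t(D)-1)$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{thm:dehn}}
\label{sec:proof}

Fix $X$ and the bases $\mu_i,\lambda_i$, and write $\alpha=(\alpha_1,\dots,\alpha_n)$. We first present all the manifolds $X(\alpha)$ by words that vary only on three strands.

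\begin{prop}
\label{prop:plat}
There are $m\geq4$ and words $u_0,\dots,u_n$ on $2m$ strands, independent of $\alpha$, such that each $X(\alpha)$ is presented by a word
$$u_0\,w_1\,u_1\,w_2\cdots w_n\,u_n,$$
where $w_i$ is a word in $\sigma_1,\sigma_2$ and $|w_i|\leq\depth(\alpha_i)+2$. Along each $w_i$, the first three strands have one color and the fourth has another.
\end{prop}

\begin{proof}
Choose a Heegaard splitting $X=C\cup_F H'$ of genus $g\geq2$, where $H'$ is a handlebody and $C$ is a compression body with $\partial_-C=\partial X$ (see~\cite{CG}). Set $m=g+2$. We obtain $C$ from $\partial X\times[0,1]$ by attaching 1-handles to $\partial X\times\{1\}$. (If $n=0$, let $C$ be a handlebody.) Place all the feet on $T_i\times\{1\}$ in one disk. Represent $\mu_i$ and $\lambda_i$ by curves that meet once and miss this disk, so that they also lie on $F$.

Suitably directed, the Dehn twists about $\mu_i$ and $\lambda_i$ act on the slopes of $T_i$ by $r\mapsto r+1$ and $1/r\mapsto 1/r+1$, respectively. Reading a continued fraction for $\alpha_i$ from the inside out, we reach $\alpha_i$ from $\mu_i=1/0$ or from $\lambda_i=0$ using $\depth(\alpha_i)$ powers of these twists. Two twists carry $1/0$ to $1$ and then to $0$. So some product $\phi_i$ of at most $\depth(\alpha_i)+2$ powers of the two twists carries the slope $\mu_i$ to $\alpha_i$.

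The maps $\phi_i\times\mathrm{id}$ extend by the identity over the 1-handles. They then extend over the filling solid tori, giving a homeomorphism from the handlebody $C(\mu_1,\dots,\mu_n)$ to $C(\alpha)$. Hence $X(\alpha)$ is obtained by gluing $C(\mu_1,\dots,\mu_n)$ to $H'$ by the map $\phi_1\cdots\phi_n$ of $F$. Identify the first of these handlebodies with $H$, and thereby $F$ with $\partial H$. Identifying $H'$ with $H$ as well, we get
$$X(\alpha)\cong H\cup_f H,\qquad f=\phi_1\cdots\phi_n\,\psi,$$
where $\psi$ does not depend on $\alpha$. Since $H$ has an orientation reversing homeomorphism, we may take $\psi$ to preserve orientation.

The braid $\gamma=\sigma_4\sigma_3$ changes the first five colors from $(a,a,b,b,a)$ to $(a,a,a,b,b)$. After this change, a disk around the first three branch points is covered by a disk and, two-to-one, by a once-punctured torus. The half twists $\sigma_1,\sigma_2$ lift to Dehn twists about two curves that meet once in this punctured torus, and their lifts to the disk are isotopic to the identity. Thus $\gamma\sigma_1\gamma^{-1}$ and $\gamma\sigma_2\gamma^{-1}$ lift to Dehn twists about curves $\mu,\lambda\subset\partial H$ that meet once.

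By the classification of surfaces, there is an orientation preserving homeomorphism $h_i$ of $\partial H$ that takes $\mu_i$ to $\mu$ and $\lambda_i$ to $\lambda$. By Theorem~\ref{thm:hilden}, there are words $\eta_i$ and $\zeta$ that lift to $h_i$ and $\psi$, up to isotopy. None of these choices depends on $\alpha$. Let $w_i$ be obtained from $\phi_i$ by writing $\sigma_1$ and $\sigma_2$ for the twists about $\mu_i$ and $\lambda_i$, with matching directions. Then $\eta_i\gamma\,w_i\,\gamma^{-1}\eta_i^{-1}$ lifts to $\phi_i$, and so
$$(\eta_1\gamma\,w_1\,\gamma^{-1}\eta_1^{-1})\cdots(\eta_n\gamma\,w_n\,\gamma^{-1}\eta_n^{-1})\,\zeta$$
presents $X(\alpha)$. The part of this word that precedes any displayed $\gamma$ lifts, so it ends in the standard coloring up to renaming. This gives the claim about colors.
\end{proof}

Call a syllable $\sigma_i^k$ \emph{good} if $i$ is odd and $k>0$, or if $i$ is even and $k<0$. The next lemma lets us make every syllable good.

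\begin{lem}
\label{lem:good}
In a word that presents $M$, any syllable $\sigma_i^k$ can be replaced by at most $4m$ good syllables, so that the word still presents $M$ and the colors elsewhere are unchanged. Seven good syllables suffice if $i\leq2$ and, at that level, the first three strands have one color and the fourth has another.
\end{lem}

\begin{proof}
If the two strands of the syllable have different colors, Montesinos moves let us add any multiple of $3$ to $k$, and we can make the syllable good.

Suppose now that both strands have the same color, say $a$, and that the syllable is not good. Some strand at this level has another color. If there is such a strand on the right, take the nearest one, in position $j>i+1$. The braid $\delta=\sigma_{j-1}\sigma_{j-2}\cdots\sigma_i$ carries it to the left, underneath the strands in positions $j-1,\dots,i$. The braid relations give
\begin{equation}
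\label{eq:shift}
\sigma_i^k=\delta\,\sigma_{i+1}^k\,\delta^{-1},
\end{equation}
and the syllable $\sigma_{i+1}^k$ is good.

The traveling strand passes only under strands of color $a$. These keep their color, while its own color alternates between $b$ and $c$. So every crossing of $\delta$ involves two different colors. The same holds for $\delta^{-1}$, because $\sigma_{i+1}^k$ changes no color. By the first paragraph, each of these crossings can be replaced by one good syllable. We have used $2(j-i)+1<4m$ syllables, and at most $7$ when $j=4$.

If there is no such strand on the right, take the nearest one on the left, in position $j<i$. Argue in the same way with $\delta=\sigma_j^{-1}\sigma_{j+1}^{-1}\cdots\sigma_i^{-1}$ and the identity $\sigma_i^k=\delta\,\sigma_{i-1}^k\,\delta^{-1}$.
\end{proof}

It remains to pass from a word with good syllables to a hyperbolic knot.

\begin{lem}
\label{lem:knot}
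Let $m\geq4$, and let $v$ be a word on $2m$ strands that presents $M$ and has only good syllables. Then $M$ is a simple 3-fold cover of $S^3$ branched over a hyperbolic knot $K$ with
$$\Vol(S^3\setminus K)<10v_3\,(|v|+3m).$$
\end{lem}

\begin{proof}
For $k_1,\dots,k_{m-1}\in\{3,6\}$, consider the word
$$v'=\bigl(\sigma_2^{-k_1}\sigma_4^{-k_2}\cdots\sigma_{2m-2}^{-k_{m-1}}\bigr)\,
\bigl(\sigma_1\sigma_3\cdots\sigma_{2m-1}\bigr)\;v\;
\bigl(\sigma_2^{-3}\sigma_4^{-3}\cdots\sigma_{2m-2}^{-3}\bigr).$$
Putting the odd row in front of $v$ only turns over the top caps, so it does not change the colored link. Neighboring caps have different colors, both at the top and at the bottom, so the two even rows are then added by Montesinos moves. Hence $v'$ presents $M$. Choose the $k_j$ to minimize the number of components of the plat. Let $D$ be this plat and $K$ the link it represents.

\medskip
\noindent{\bf $K$ is a knot.} If the top caps $j$ and $j+1$ lay on different components, then switching $k_j$ to its other value would join these components, contrary to minimality. So all the top caps lie on one component, and every component contains a top cap. In particular, $D$ is connected.

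\medskip
\noindent{\bf $D$ is alternating.} Call the strip between positions $i$ and $i+1$ \emph{column} $i$. Shading the odd columns, between their caps, gives a checkerboard shading of $D$. The shaded regions lie above and below a crossing in an odd column, and to the left and right of a crossing in an even column. All syllables of $v'$ are good, so all crossings have the same type relative to the shading. This means that $D$ alternates.

\medskip
\noindent{\bf $D$ is prime.} The crossings in each column cut it into pieces. The top and bottom pieces of the even columns belong to the outer region, and the remaining pieces are the bounded regions of $D$. We claim that no two regions share more than one edge.

Two adjacent bounded regions lie in neighboring columns, and they meet along the interval of heights that both occupy. There is no crossing inside this interval, since a crossing in either column would end one of the two regions. So they share a single edge.

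Since $v'$ begins and ends with a full even row, the edges of the outer region are of two kinds. The first kind are the $2m$ edges that contain the caps, and across them lie the top and bottom pieces of the odd columns. The second kind are the outside edges that join consecutive crossings of column $1$ or of column $2m-1$, and across them lie the intermediate pieces of these two columns. All these pieces are distinct, because every odd column contains a crossing. This proves the claim.

A simple closed curve that meets $D$ transversely in two points, away from the crossings, runs through two regions. By the claim, both points lie on one edge. As $D$ is connected, the curve bounds a disk that meets $D$ only in a subarc of this edge. So $D$ is prime.

\medskip
The top piece of each of the $m$ odd columns runs alongside a syllable of the first row, so it has at least three corners. The standard diagram of a $(2,q)$-torus link has at most two regions that are not bigons, so $D$ is not such a diagram. The crossings of a syllable lie in a single twist, and therefore $t(D)\leq|v'|<|v|+3m$. The lemma now follows from Theorem~\ref{thm:alternating}.
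\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dehn}]
Take the word given by Proposition~\ref{prop:plat}, and put $N=|u_0|+\cdots+|u_n|$. Apply Lemma~\ref{lem:good} to each syllable. Those of the $u_i$ cost at most $4m$ good syllables each, and those of the $w_i$ at most $7$. We obtain a word $v$ that presents $X(\alpha)$, has only good syllables, and satisfies
$$|v|\leq 4mN+14n+7\sum_{i=1}^n\depth(\alpha_i).$$
By Lemma~\ref{lem:knot},
$$\KnotVol_{s,3}(X(\alpha))<30v_3\,(4mN+14n+3m)+210v_3\sum_{i=1}^n\depth(\alpha_i).$$
The numbers $m$, $N$ and $n$ depend only on $X$ and the bases. So the theorem holds with $A=30v_3(4mN+14n+3m)$ and $B=210v_3$.
\end{proof}

\begin{rmk}
The other theorem of~\cite{RY}, the structure theorem, is independent of Theorem~\ref{thm:dehn}. Its proof there is already brief, and we recall it without claiming anything new. It asserts that there is a universal $\Lambda$ with the following property. For each $V$, the covers $M\stackrel{p}{\to}(S^3,L)$ with $p\Vol(S^3\setminus L)<V$ all arise by Dehn filling finitely many unbranched covers $Y\to E$ of hyperbolic manifolds, where $E$ has a triangulation with at most $\Lambda V/p$ tetrahedra.

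By the theorem of J\o rgensen and Thurston (see~\cite{KR}), truncating the cusps of $S^3\setminus L$ and drilling out suitable short geodesics leaves a manifold $E$ that has a triangulation with at most $\Lambda\Vol(S^3\setminus L)$ tetrahedra. It is hyperbolic by~\cite{kojima}. Let $Y$ be its preimage in $M$. The solid tori that make up $S^3\setminus E$ lift to solid tori, so $M\to S^3$ is a filling of $Y\to E$. There are finitely many possibilities for $E$. Each has finitely many covers of a given degree, and $p<V/2$ by~\cite{CM}.
\end{rmk}

\end{document}
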